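\documentclass{amsart}
\usepackage{enumerate,amssymb,mathrsfs,stmaryrd}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
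\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Poles of Motivic Zeta Functions and of Volumes of Tropical Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The motivic monodromy conjecture is stated in terms of sets of candidate poles, because the coefficient ring of the motivic zeta function has zero divisors. We prove that the motivic zeta function of any regular function $f$ on a smooth $n$-dimensional variety in characteristic $0$ has a unique smallest set of candidate poles. This set does not change when the classes $\bL^j-1$ are inverted, and it is determined by the motivic volumes of fibers of tropicalization. We also describe all possible sets of candidate poles for the multivariable generating function of these volumes. Finally, we show that weighted resolution of singularities produces no candidate pole other than $-1$ outside the interval $[-n/2,-\lct(f,J_f^2)]$, so all nontrivial poles lie in this interval. No completion or quotient of the Grothendieck ring appears in these results.
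\end{abstract}

\maketitle

\section{Introduction and Statements of Main Results}

Let $k$ be an algebraically closed field of characteristic $0$, let $X$ be a smooth $k$-variety of dimension $n$, and let $f$ be a regular function on $X$ that is neither zero nor invertible. Denef and Loeser \cite{DL} attach to $f$ the motivic zeta function
\[
Z_f(s)=\sum_{m\geq 0}\mu_X(\ord_f^{-1}(m))\,s^m\in\sM_X\llbracket s\rrbracket .
\]
This series is rational, and its denominator is a product of factors $1-\bL^as^b$. Such a factor is said to contribute the candidate pole $a/b$. The motivic monodromy conjecture predicts that the denominator can be chosen so that every candidate pole is a root of the Bernstein--Sato polynomial $b_f$.

The ring $\sM_X$ is not a domain \cite{Ekedahl}, so a fraction over it need not have lowest terms. In this paper, we prove that $Z_f$ nevertheless has a well defined set of poles: one finite set is contained in every set of candidate poles and is itself such a set. We then show that the poles can be computed from Usatine's volumes of fibers of tropicalization \cite{Usatine}, and from resolutions with toric singularities. Lastly, we bound the poles from both sides for every $f$.

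The following example shows the two difficulties that have to be overcome.

\begin{example}\label{ex:difficulties}
Suppose that $c\in\sM_X$ is nonzero and that $\bL c=c$. Then
\[
\sum_{m\geq0}c\,s^m=\frac{c}{1-\bL^as}\qquad\text{for every }a\in\Z .
\]
Each candidate pole of this series can be removed, but they cannot all be removed at once. Thus for a general rational series, removing candidate poles one at a time proves nothing.

Now let $f$ be a polynomial, and let $X\subset\bA^{n+1}$ be its graph. Usatine recovers $Z_f$ from the series $\sum_w\mu_X(\trop^{-1}(w))\bx^w$ by setting the first $n$ variables equal to $1$ \cite[Example 1.1]{Usatine}. This requires infinite sums, so it only computes the image of $Z_f$ in the completion $\widehat{\sM}_X$. A cancellation among the tropical volumes therefore does not obviously remove a candidate pole over $\sM_X$, which is where the conjecture is formulated.
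\end{example}

The problem of defining poles has been present since the conjecture was posed. Rodrigues and Veys \cite{RV} proposed a notion of pole. Their poles belong to every set of candidate poles, but were not known to form one, and the standard practice is to work with sets of candidate poles instead \cite{BN,LPS,Quek}. For nondegenerate singularities, Larson, Payne, and Stapledon \cite{LPS} avoid the first difficulty above by introducing a formal zeta function, whose sets of candidate poles are closed under intersection. Segers, Van Proeyen, and Veys \cite{SVV} pass to a quotient of $\sM_k$ in order to prove a motivic version of Segers's bound $-n/2$ \cite{Segers}.

The conjecture itself has recently been proved for hyperplane arrangements \cite{DY,Wu} and for some classes of poles \cite{BSZ,Esterov}. We do not prove the conjecture here. Our results hold for all $f$. They turn the conjecture into the inclusion of one canonical finite set in another, and they verify a bound that it predicts.

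\subsection{Statements of Main Results}

Set $\Lambda=\Z[\bL^{\pm1}]$, and let $\mathcal{S}\subset\Lambda$ be the multiplicative set generated by the elements $\bL^j-1$ for $j\geq1$. For a $\Lambda$-module $A$, we write $A_\loc=\mathcal{S}^{-1}A$. For a series $Z$ with coefficients in $A$, we write $Z_\loc$ for its image with coefficients in $A_\loc$. The ring $\sM_{k,\loc}$ is the Grothendieck ring of stacks with affine stabilizers \cite{Ekedahl}.

\begin{definition}
A \emph{binomial} is an element $1-\bL^as^b$ with $a\in\Z$ and $b\in\Z_{>0}$, and its \emph{slope} is $a/b$. A subset $\cP\subset\Q$ is a \emph{set of candidate poles} for $Z\in A\llbracket s\rrbracket$ if $DZ\in A[s]$ for some product $D$ of binomials with slopes in $\cP$.
\end{definition}

\begin{theorem}\label{thm:poles}
Let $Z$ be $Z_f$, or its restriction to a subvariety of $X$ that meets $f^{-1}(0)$, or the push-forward of either series to $\Spec k$, or the $\hat\mu$-equivariant version of any of these. There is a finite nonempty set $\Pol(Z)\subset\Q$ such that the following are equivalent for every $\cP\subset\Q$.
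\begin{enumerate}[(i)]
\item $\cP$ is a set of candidate poles for $Z$.
\item $\cP$ is a set of candidate poles for $Z_\loc$.
\item $\cP$ contains $\Pol(Z)$.
\end{enumerate}
\end{theorem}

We call the elements of $\Pol(Z)$ the \emph{poles} of $Z$. The motivic monodromy conjecture says exactly that $b_f$ vanishes on $\Pol(Z_f)$. To prove it, one may treat one rational number at a time, use a different resolution for each, and divide by classes such as $\bL-1$, $[\mathbf{P}^r]$, and $[\mathrm{GL}_r]$.

We do not need to know whether $\bL^j-1$ is a zero divisor. The idea of the proof is that the behavior in Example \ref{ex:difficulties} is harmless: a term killed by $\bL^j-1$ can be given any slope, so it can be moved to a pole that is already present.

We next turn to tropicalization. Let $T$ be an algebraic torus with character lattice $M$, let $N=M^\vee$, and let $\sigma\subset N_\R$ be a pointed rational cone. Suppose that $X$ is closed in the affine toric variety of $\sigma$ and meets $T$. Usatine's generating function is
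\[
G_X=\sum_{w\in\sigma\cap N}\mu_X(\trop^{-1}(w))\,\bx^w .
\]

\begin{definition}
For $a\in\Z$ and nonzero $w\in\sigma\cap N$, we also call $1-\bL^a\bx^w$ a binomial. Its \emph{ray} is $\R_{\geq0}(w,a)\subset N_\R\times\R$, and the \emph{direction} of the binomial or of its ray is $\R_{\geq0}w$. A set $\cR$ of such rays is a \emph{set of candidate rays} for $G\in A\llbracket\sigma\cap N\rrbracket$ if $DG\in A[N]$ for some product $D$ of binomials with rays in $\cR$.
\end{definition}

\begin{theorem}\label{thm:tropical}
\begin{enumerate}[(a)]
\item The series $(G_X)_\loc$ has a unique smallest set of candidate rays $\Pol(G_X)$. There is a finite set $\Dir(G_X)$ of directions such that $\cR$ is a set of candidate rays for $G_X$ if and only if $\cR$ contains $\Pol(G_X)$ and contains a ray of each direction in $\Dir(G_X)$.
\item Let $u\in\sigma^\vee\cap M$, and suppose that $f=\chi^u|_X$ is not invertible. Then $(Z_f)_\loc$ is obtained from the rational function $G_X$ by the substitution $\bx^w\mapsto s^{\langle u,w\rangle}$. In particular, $G_X$ determines $\Pol(Z_f)$, and
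\[
\bigl\{\,a/\langle u,w\rangle \;\big|\; \R_{\geq0}(w,a)\in\Pol(G_X),\ \langle u,w\rangle>0\,\bigr\}
\]
is a set of candidate poles for $Z_f$ over $\sM_X$.
\end{enumerate}
\end{theorem}

Applied to the graph of a polynomial, this removes the second difficulty in Example \ref{ex:difficulties}.

\begin{remark}
In several variables, a torsion term can be moved only between rays of the same direction. We do not know whether $\Dir(G_X)$ can contain a direction that is not the direction of any ray in $\Pol(G_X)$.
\end{remark}

Our last theorem concerns resolutions. For a prime divisor $E$ over $X$, let $N_E=\ord_E(f)$, and let $\nu_E$ be the log discrepancy of $E$ with respect to $X$.

\begin{definition}\label{def:monomial}
A proper birational morphism $\pi:Y\to X$ is \emph{locally monomial for $f$} if $Y$ is covered by affine open sets $V$ with the following property. There is an \'etale morphism from $V$ to a normal affine toric variety such that $\pi^*f$ and $\pi^*\omega/\eta$ are units times pull-backs of characters. Here $\omega$ is a local generator of the canonical sheaf of $X$, and $\eta$ is the pull-back of a nonzero invariant top form on the torus.
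\end{definition}

The toric boundaries of different charts need not agree. Let $J_f$ be the ideal generated by the partial derivatives of $f$, and write $\lct(f,J_f^2)$ for the log canonical threshold of the ideal $(f)+J_f^2$.

\begin{theorem}\label{thm:resolution}
\begin{enumerate}[(a)]
\item If $\pi:Y\to X$ is locally monomial for $f$, then the numbers $-\nu_E/N_E$, as $E$ runs over the components of $\divr(\pi^*f)$, form a set of candidate poles for $Z_f$ over $\sM_X$.
\item There is a locally monomial $\pi:Y\to X$, where $Y$ has abelian quotient singularities, with the following property. Every component $E$ of $\divr(\pi^*f)$, other than the strict transform of a reduced component of $\divr(f)$, satisfies
\[
\lct(f,J_f^2)\leq \nu_E/N_E\leq n/2 .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:bounds}
The set $\{-1\}\cup\bigl(\Q\cap[-n/2,\,-\lct(f,J_f^2)]\bigr)$ is a set of candidate poles for $Z_f$ over $\sM_X$.
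\end{corollary}

\begin{remark}
Part (a) is due to Bultot and Nicaise for log smooth models \cite{BN}. For embedded $\Q$-resolutions, a formula with these denominators was known in a completed ring \cite{LMVV}.

The bound $-n/2$ in Corollary \ref{cor:bounds} lifts the theorem of \cite{SVV} from a quotient ring to $\sM_X$. The other bound is predicted by the monodromy conjecture: Cluckers, Koll\'ar, and Musta\c{t}\u{a} \cite{CKM} showed that the roots of $b_f(s)/(s+1)$ are at most $-\lct(f,J_f^2)$, and they also proved an arithmetic analog. Both bounds are attained by a nondegenerate quadratic form.

The usual resolutions do not satisfy (b). For $x_1^2+\dots+x_{n-1}^2+x_n^3$ with $n\geq3$, the second point blow-up already has $\nu_E/N_E=(2n-1)/3>n/2$.
\end{remark}

\section{Preliminaries}

We collect the results that we use from motivic integration and from weighted resolution of singularities.

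\subsection{Motivic Integration}

Our conventions are those of \cite{Usatine}, and our general reference is \cite{CNS}. For a variety $S$, the ring $\sM_S$ is the Grothendieck ring of $S$-varieties with $\bL$ inverted. If $S$ is partitioned into finitely many locally closed subsets $S_j$, then $\sM_S=\bigoplus_j\sM_{S_j}$. So an identity of series over $\sM_S$ or $\sM_{S,\loc}$ can be checked on an open cover of $S$, and so can the property of being a set of candidate poles.

Let $W$ be a smooth variety of dimension $n$, and let $E=\bigcup_iE_i$ be a simple normal crossing divisor. Set $E_I^\circ=\bigcap_{i\in I}E_i\setminus\bigcup_{i\notin I}E_i$. The arcs with contact order $a_i$ along each $E_i$ form a cylinder of volume
\begin{equation}\label{eq:volume}
\bL^{-n}(\bL-1)^{|I|}\,\bL^{-\sum_i a_i}\,[E_I^\circ],\qquad I=\{i\mid a_i>0\}.
\end{equation}
Given positive integers $\nu_i$ and monomials $y_i$, we set
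\[
\Phi(W;\nu_i,y_i)=\bL^{-n}\sum_I[E_I^\circ]\prod_{i\in I}\frac{(\bL-1)\bL^{-\nu_i}y_i}{1-\bL^{-\nu_i}y_i}.
\]
If some $y_i$ equals $1$, this is interpreted with localized coefficients.

The change of variables formula for cylinders holds in the uncompleted ring. Together with \eqref{eq:volume}, it gives the following two formulas, in which $\nu_i=\nu_{E_i}$. If $W\to X$ is a log resolution of $f$ that is an isomorphism away from $f^{-1}(0)$, and $E$ is the preimage of $f^{-1}(0)$, then by \cite{DL},
\begin{equation}\label{eq:DL}
Z_f=\Phi(W;\nu_i,s^{N_{E_i}}).
\end{equation}
If $W\to X$ is a log resolution of $X\setminus T$ that is an isomorphism over $X\cap T$, and $E$ is the preimage of $X\setminus T$, then as in \cite[Section 4]{Usatine},
\begin{equation}\label{eq:Usatine}
G_X=\Phi(W;\nu_i,\bx^{w_i}),\qquad w_i=\ord_{E_i}|_M\in(\sigma\cap N)\setminus\{0\}.
\end{equation}

\subsection{Weighted Resolution}

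Let $B$ be a smooth variety with a simple normal crossing divisor $E$, and let $p\in B$ be a closed point. Choose a regular system of parameters at $p$ that contains an equation for each component of $E$ through $p$. These equations are called \emph{divisorial}, and the other parameters are called \emph{free}.

An \emph{adapted center} at $p$ is a list $(x_1^{a_1},\dots,x_l^{a_l})$ of members of such a system, with $a_j\in\Q_{>0}$. It is \emph{admissible} for a function $g$ if $g$ has order at least $1$ when $x_j$ has weight $1/a_j$ and the remaining parameters have weight $0$. Its \emph{invariant} is the list of the $a_j$ in nondecreasing order, with a divisorial exponent $a$ replaced by a symbol $a^+$. This symbol is larger than $a$ and smaller than every rational number above $a$. Invariants are compared lexicographically, and a missing entry counts as $\infty$.

Write $a_j=q/w_j$ with positive integers $q$ and $w_j$. Near $p$, the \emph{cobordant blow-up} of the center is
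\[
\Spec_B\cO_B[e,x_1',\dots,x_l']/(x_j-e^{w_j}x_j')\ \setminus\ \{x_1'=\dots=x_l'=0\}.
\]
It is smooth, and $\bG_m$ acts on it with weight $-1$ on $e$ and weight $w_j$ on $x_j'$. Away from the center it is $B\times\bG_m$.

We use the following form of resolution by weighted blow-ups, due to W\l{}odarczyk \cite{Wlodarczyk}. See also \cite{ABQTW}, and \cite{ATW} for the original version without a boundary divisor.

\begin{theorem}\label{thm:weighted}
Let $H\subset X$ be a reduced divisor. There is a sequence $X=B_0\leftarrow B_1\leftarrow\dots\leftarrow B_r$ of cobordant blow-ups with the following properties. Here $H_i\subset B_i$ is the strict transform of $H$, and $\mathcal{E}_i\subset B_i$ is the union of the total transforms of the divisors $\{e=0\}$.
\begin{enumerate}[(a)]
\item $B_i$ is smooth of dimension $n+i$, the torus $\bG_m^i$ acts on it with finite stabilizers, and $\mathcal{E}_i$ is a simple normal crossing divisor.
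\item The center in $B_i$ is $\bG_m^i$-invariant. At each of its closed points $p$, it is an admissible adapted center of largest invariant for a local equation of $H_i$, and this equation is not a free parameter at $p$.
\item $H_r$ is smooth, and $H_r+\mathcal{E}_r$ has simple normal crossings.
\item The geometric quotient $Y=B_r/\bG_m^r$ exists, the map $B_r\to Y$ is affine, and $Y\to X$ is proper and birational.
\end{enumerate}
\end{theorem}

\section{Series with Binomial Denominators}

In this section, we prove Theorem \ref{thm:poles} and Theorem \ref{thm:tropical}(a). The main step is the following lemma.

\begin{lemma}\label{lem:absorb}
Let $Q$ be a $\Lambda[s]$-module, and let $z\in Q$ be killed by a product of binomials. Let $\Pi$ be the set of $\alpha\in\Q$ such that every product of binomials killing the image of $z$ in $Q_\loc$ has a factor of slope $\alpha$.
\begin{enumerate}[(a)]
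\item There are $c\in\mathcal{S}$ and a product $D_1$ of binomials with slopes in $\Pi$ such that $cD_1z=0$.
\item If $\cP\supset\Pi$ is nonempty, then $z$ is killed by a product of binomials with slopes in $\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Modulo $1-\bL^as^b$ and $1-\bL^{a'}s^{b'}$, we have $\bL^{ab'}s^{bb'}=1=\bL^{a'b}s^{bb'}$, and hence $\bL^{ab'-a'b}=1$. So two binomials of different slopes generate the unit ideal of $\Lambda_\loc[s]$. The same then holds for two products of binomials with no slope in common.

Let $\bar z$ be the image of $z$ in $Q_\loc$, let $D$ be a product of binomials killing $\bar z$, and let $\alpha\notin\Pi$. Write $D=D_\alpha D'$, where $D_\alpha$ collects the factors of slope $\alpha$. Some product $D''$ with no factor of slope $\alpha$ kills $\bar z$. Then $D'\bar z$ is killed by both $D_\alpha$ and $D''$, so it is zero. Repeating this for each slope of $D$ outside $\Pi$ gives $D_1$ with $D_1\bar z=0$.

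(b) Set $y=D_1z$. By (a), $y$ is killed by $(\bL^j-1)^h$ for some $j,h\geq1$. It is also killed by a product $D=\prod_{i=1}^l(1-\bL^{a_i}s^{b_i})$. Choose $a/b\in\cP$, and set
\[
m=j\,b_1\cdots b_l,\qquad g=1-\bL^{am}s^{bm}.
\]
Consider the ideal $I_i=(\bL^j-1,\ 1-\bL^{a_i}s^{b_i})$ of $\Lambda[s]$. Modulo $I_i$, we have $s^{jb_i}=\bL^{-ja_i}=1$, and therefore $\bL^{am}s^{bm}=1$. Thus $g\in I_i$ for every $i$. It follows that
\[
g^l\in I_1\cdots I_l\subset(\bL^j-1,\,D),\qquad\text{so}\qquad g^{lh}\in\bigl((\bL^j-1)^h,\,D\bigr).
\]
The last ideal kills $y$. Hence $g^{lh}D_1z=0$, and $g$ is a binomial of slope $a/b$.
\end{proof}

Now fix a $\Lambda$-module $A$ and a pointed rational cone $\sigma\subset N_\R$. Let $A(\!(\sigma)\!)$ be the $\Lambda[N]$-module of formal sums $\sum_{w\in N}a_w\bx^w$ supported in finitely many translates of $\sigma$. Every binomial acts injectively on $A(\!(\sigma)\!)$, as one sees by considering the lowest terms for an integral linear function that is positive on $\sigma\setminus\{0\}$. We call $G\in A(\!(\sigma)\!)$ \emph{rational} if $DG\in A[N]$ for some product $D$ of binomials.

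\begin{lemma}\label{lem:lift}
If $G$ is rational and $G_\loc\in A_\loc[N]$, then $cG\in A[N]$ for some $c\in\mathcal{S}$.
\end{lemma}

\begin{proof}
Choose $c'\in\mathcal{S}$ and $P\in A[N]$ so that $G'=c'G-P$ satisfies $G'_\loc=0$. Choose $D$ with $DG'\in A[N]$. The finitely many coefficients of $DG'$ vanish in $A_\loc$, so $c''DG'=0$ for some $c''\in\mathcal{S}$. Since $D$ acts injectively, $c''G'=0$.
\end{proof}

For a rational ray $\rho\subset\sigma$, let $R_\rho\subset A(\!(\sigma)\!)$ be the submodule of series $G$ such that $DG\in A[N]$ for some product $D$ of binomials with no factor of direction $\rho$.

\begin{lemma}\label{lem:directions}
If $G$ is rational and lies in $R_\rho$ for every $\rho$, then $G\in A[N]$.
\end{lemma}

\begin{proof}
Write $D_\rho D'G=P\in A[N]$, where $D_\rho$ collects the factors of direction $\rho$. By induction on the number of directions that occur, it suffices to show that $D'G\in A[N]$.

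By hypothesis, $D''G=P'\in A[N]$ for some $D''$ with no factor of direction $\rho$. Then $D''P=D_\rho D'P'$. The module $A[N]/D_\rho A[N]$ is graded by the torsion-free group $N/(N\cap\R\rho)$. Because $\sigma$ is pointed, each factor of $D''$ is $1$ minus a homogeneous element of nonzero degree. So $D''$ acts injectively on this module, and $P=D_\rho P_1$ for some $P_1\in A[N]$. Cancelling $D_\rho$ gives $D'G=P_1$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $G\in A\llbracket\sigma\cap N\rrbracket$ be rational. Let $\Pol(G)$ be the intersection of all sets of candidate rays for $G_\loc$, and let $\Dir(G)=\{\rho\mid G\notin R_\rho\}$.
\begin{enumerate}[(a)]
\item $\Pol(G)$ is a set of candidate rays for $G_\loc$.
\item $\cR$ is a set of candidate rays for $G$ if and only if it contains $\Pol(G)$ and contains a ray of each direction in $\Dir(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
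Both sets are finite because $G$ is rational. For $\rho\in\Dir(G)$, let $w_\rho$ be the primitive generator of $\rho$. Regard $Q_\rho=A(\!(\sigma)\!)/R_\rho$ as a $\Lambda[s]$-module through $s=\bx^{w_\rho}$. The class $z_\rho$ of $G$ is killed by a product of binomials in $s$. Let $\Pi_\rho$ be the set attached to it by Lemma \ref{lem:absorb}.

We claim that $\R_{\geq0}(w_\rho,\alpha)\in\Pol(G)$ for every $\alpha\in\Pi_\rho$. Otherwise $DG_\loc\in A_\loc[N]$ for some $D$ with no factor on this ray. By Lemma \ref{lem:lift}, $cDG\in A[N]$ for some $c\in\mathcal{S}$. The factors of $D$ of direction $\rho$ then kill $cz_\rho$, and none of them has slope $\alpha$. This contradicts $\alpha\in\Pi_\rho$.

(a) By the claim and Lemma \ref{lem:absorb}(a), for each $\rho\in\Dir(G)$ we have $c_\rho D_\rho G\in R_\rho$, where $c_\rho\in\mathcal{S}$ and $D_\rho$ has rays in $\Pol(G)$. Thus $(\prod_\rho c_\rho D_\rho)G$ lies in every $R_\rho$. It belongs to $A[N]$ by Lemma \ref{lem:directions}.

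(b) The two conditions are necessary by the definitions. If they hold, then Lemma \ref{lem:absorb}(b) gives, for each $\rho\in\Dir(G)$, a product $D_\rho$ with rays in $\cR$ such that $D_\rho G\in R_\rho$. Then $(\prod_\rho D_\rho)G\in A[N]$, again by Lemma \ref{lem:directions}.
\end{proof}

Theorem \ref{thm:tropical}(a) is the case $G=G_X$, which is rational by \eqref{eq:Usatine}.

\begin{proof}[Proof of Theorem \ref{thm:poles}]
The series $Z$ is rational by \eqref{eq:DL} and its equivariant version \cite{CNS}. Apply Theorem \ref{thm:general} with $N=\Z$ and $\sigma=\R_{\geq0}$, identifying rays with slopes. There is only one direction. So the theorem follows once we know that $\Pol(Z)$ is nonempty, that is, that $Z_\loc$ is not a polynomial.

Forget the base and the group action, and take the virtual Poincar\'e polynomial. This gives a $\Lambda$-linear map to a domain in which no element of $\mathcal{S}$ vanishes, and it is nonzero on the class of any nonempty variety. Choose an arc of finite contact order $m_0\geq1$ with $f$, based at a closed point of the given subvariety. Substituting powers of the parameter, and rescaling the parameter in the equivariant case, we see that the contact locus of order $m$ is nonempty for every positive multiple $m$ of $m_0$. Hence $Z_\loc$ has infinitely many nonzero coefficients.
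\end{proof}

\section{Auxiliary Boundary Divisors}

In this section, we prove Theorem \ref{thm:tropical}(b) and Theorem \ref{thm:resolution}(a). By Theorem \ref{thm:poles}, we may work with localized coefficients. This allows us to add boundary components on which $f$ does not vanish.

Let $S$ be a variety with a birational morphism to $X$. A \emph{model} of $S$ is a proper birational morphism $W\to S$, with $W$ smooth, together with a simple normal crossing divisor $E$ containing the supports of $\divr(f)$ and $K_{W/X}$. We set
\[
\Phi(W)=\Phi(W;\nu_{E_i},s^{N_{E_i}})\in\sM_{S,\loc}\llbracket s\rrbracket .
\]
The next proposition is a version of a familiar invariance statement; compare \cite{Veys}. We include a proof because we need it without completion.

\begin{proposition}\label{prop:models}
The series $\Phi(W)$ does not depend on the model of $S$. If $S=X$, it equals $(Z_f)_\loc$.
\end{proposition}

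\begin{proof}
The second assertion follows from the first and \eqref{eq:DL}. A component with $(N,\nu)=(0,1)$ contributes the factor $(\bL-1)\bL^{-1}/(1-\bL^{-1})=1$, so adding such a component to $E$ does not change $\Phi(W)$.

Next we blow up a smooth center of codimension $c$ that has simple normal crossings with $E$. We work locally on $W$. After adding components as above, we may assume that the center is $E_1\cap\dots\cap E_c$. Set $u_i=\bL^{-\nu_{E_i}}s^{N_{E_i}}$. The corresponding monomial of the exceptional divisor is $u_0=u_1\cdots u_c$. Over the center, the new strata are indexed by the proper subsets $I\subset\{1,\dots,c\}$, and they are trivial $\bG_m^{c-1-|I|}$-bundles over the old strata. So $\Phi(W)$ is unchanged, because
\[
\frac{u_0}{1-u_0}\sum_{I\subsetneq\{1,\dots,c\}}\ \prod_{i\in I}\frac{u_i}{1-u_i}=\prod_{i=1}^c\frac{u_i}{1-u_i}.
\]

Now let $W$ and $W'$ be two models. We may assume that $S$ is affine. Choose a nonzero $h\in\cO(S)$ such that both models are isomorphisms over $S_h$ and both boundaries lie over $\{h=0\}$. Principalize $h$ on each model \cite[Theorem 3.35]{Kollar}. By the previous paragraphs, we may then assume that each boundary is exactly the preimage of $\{h=0\}$. Set
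\[
\Psi(W)=\Phi\bigl(W;\nu_{E_i},\,s^{N_{E_i}}t^{\ord_{E_i}(h)}\bigr)\in\sM_S\llbracket s,t\rrbracket .
\]
By \eqref{eq:volume}, the coefficient of $s^mt^{m'}$ is the integral of $\bL^{-\ord K_{W/X}}$ over the cylinder where $\ord_f=m$ and $\ord_h=m'$. Take a common log resolution of $W$ and $W'$ that is an isomorphism over $S_h$. The change of variables formula then gives $\Psi(W)=\Psi(W')$.

Clear denominators in this identity and set $t=1$. Since every $\nu_{E_i}$ is positive, the denominators become units of $\Lambda_\loc\llbracket s\rrbracket$. We obtain $\Phi(W)=\Phi(W')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tropical}(b)]
Take $W$ as in \eqref{eq:Usatine}, and write $D_0G_X=P_0$ with $D_0=\prod_i(1-\bL^{-\nu_i}\bx^{w_i})$. Let $\psi$ be the substitution $\bx^w\mapsto s^{\langle u,w\rangle}$ on Laurent polynomials. The variety $W$ is a model of $X$, and $N_{E_i}=\langle u,w_i\rangle$. Thus $\psi(D_0)$ is a unit of $\Lambda_\loc\llbracket s\rrbracket$, and by Proposition \ref{prop:models},
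\[
\psi(P_0)/\psi(D_0)=\Phi(W)=(Z_f)_\loc .
\]

By part (a), we can also write $D\,(G_X)_\loc=P$, where the rays of $D$ lie in $\Pol(G_X)$. Applying $\psi$ to $DP_0=D_0P$ gives $\psi(D)(Z_f)_\loc=\psi(P)$. Each ray in $\Pol(G_X)$ is spanned by some $(w_i,-\nu_i)$, so every factor $1-\bL^a\bx^w$ of $D$ has $a<0$. If $\langle u,w\rangle=0$, this factor maps to a unit of $\Lambda_\loc$. Otherwise it maps to a binomial of slope $a/\langle u,w\rangle$. The stated set is therefore a set of candidate poles for $(Z_f)_\loc$, and hence for $Z_f$ by Theorem \ref{thm:poles}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:resolution}(a)]
A model of $Y$ is also a model of $X$, and it restricts to a model of each chart $V$. By Proposition \ref{prop:models} and Theorem \ref{thm:poles}, it suffices to show that the stated numbers are candidate poles for $\Phi(W)$, for one model $W$ of each chart.

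Let $V$ be \'etale over the toric variety of a cone $\tau$. Let $m_f$ and $m_\omega$ be the exponents of the two characters in Definition \ref{def:monomial}. Choose a unimodular subdivision of $\tau$, and let $W\to V$ be the pull-back of the resulting toric resolution, with its toric boundary. A boundary component with primitive vector $v$ has $(N,\nu)=(\langle m_f,v\rangle,\langle m_\omega,v\rangle)$.

For a face $\gamma$ of $\tau$, let $V_\gamma\subset V$ be the preimage of the corresponding orbit. Suppose that $V_\gamma$ is nonempty. Then each ray of $\gamma$ corresponds to at least one prime divisor $E$ of $V$. Since $\nu_E>0$, the function $m_\omega$ is positive on $\gamma\setminus\{0\}$.

If a cone $\gamma'$ of the subdivision has its relative interior inside that of $\gamma$, then its stratum in $W$ is $V_\gamma\times\bG_m^{\dim\gamma-\dim\gamma'}$. Summing over $\gamma'$, as in \cite{BN}, gives
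\[
\Phi(W)=\bL^{-n}\sum_\gamma[V_\gamma](\bL-1)^{\dim\gamma}F_\gamma .
\]
Here $F_\gamma$ is obtained from the rational generating function of the lattice points $v$ in the relative interior of $\gamma$ by the substitution $\bx^v\mapsto\bL^{-\langle m_\omega,v\rangle}s^{\langle m_f,v\rangle}$. That generating function has denominator $\prod_v(1-\bx^v)$, where $v$ runs over the primitive generators of the rays of $\gamma$. Such a factor becomes $1-\bL^{-\nu_E}s^{N_E}$. It is a unit of $\Lambda_\loc$ if $N_E=0$, and otherwise $E$ is a component of $\divr(\pi^*f)$.
\end{proof}

\section{Discrepancies in the Weighted Resolution}

In this section, we prove Theorem \ref{thm:resolution}(b). Together with part (a), it gives Corollary \ref{cor:bounds}. Apply Theorem \ref{thm:weighted} to the reduced divisor $H$ underlying $\divr(f)$, and let $\pi:Y\to X$ be the resulting morphism.

\subsection{Numerical Data}

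\begin{lemma}\label{lem:half}
Let $(x_1^{q/w_1},\dots,x_l^{q/w_l})$ be the center in $B_i$ at one of its closed points $p$. Then $l\leq n$, and $w_j\leq q/2$ for every free parameter $x_j$.
\end{lemma}

\begin{proof}
The center is invariant, so it contains the orbit of $p$, which has dimension $i$. This gives $l\leq n$.

Let $g$ be a local equation of $H_i$. It is not a free parameter, so its linear part is a combination, with nonzero coefficients, of a set $J$ of divisorial parameters. The set $J$ may be empty. Give the parameters in $J$ the exponent $1$ and all other parameters the exponent $2$. This adapted center is admissible. Its invariant consists of $|J|$ entries $1^+$, followed by entries that are at least $2$. The invariant of the actual center is at least as large.

If $J$ is empty, every exponent of the actual center is therefore at least $2$. If not, every exponent is at least $1$, and those equal to $1$ are divisorial. By admissibility, the linear part of $g$ involves only parameters of exponent $1$. So the invariant begins with $|J|$ entries $1^+$, and by maximality all later entries are at least $2$.
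\end{proof}

Let $e_1,\dots,e_i$ be the functions on $B_i$ obtained by pulling back the parameters $e$ of the successive blow-ups. They identify $B_i\setminus\mathcal{E}_i$ with an open subset of $X\times\bG_m^i$. For a local generator $\omega$ of the canonical sheaf of $X$, set
\[
\Omega_i=\omega\wedge\dlog e_1\wedge\dots\wedge\dlog e_i .
\]
For a local vector field $\delta$ on $X$, let $\tilde\delta$ be its lift to $B_i$ that kills $e_1,\dots,e_i$. We attach three integers to each component $F$ of $\mathcal{E}_i$:
\begin{itemize}
\item $d(F)$ is the multiplicity of $F$ in the pull-back of $H$;
\item $\nu(F)=1+\ord_F(\Omega_i)$;
\item $\kappa(F)$ is the least $\kappa\geq0$ such that every $\tilde\delta$ becomes logarithmic at the generic point of $F$ after multiplication by the $\kappa$-th power of an equation of $F$.
\end{itemize}

\begin{proposition}\label{prop:numerical}
Every component $F$ of $\mathcal{E}_i$ satisfies
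\[
\nu(F)\leq\tfrac n2\,d(F)\qquad\text{and}\qquad \kappa(F)\leq\tfrac12\,d(F).
\]
\end{proposition}

\begin{proof}
We use induction on $i$. The three numbers do not change under strict transform, so let $F$ be a new component $\{e=0\}$ in $B_{i+1}$. Work near a point $p$ of its center. If $x_j$ is a divisorial parameter of the center, write $F_j$ for the component of $\mathcal{E}_i$ that it defines. Substituting $x_j=e^{w_j}x_j'$ and using admissibility, we get
\begin{align*}
d(F)&\geq q+\sum_{x_j\text{ divisorial}}w_j\,d(F_j),\\
\nu(F)&=\sum_{x_j\text{ free}}w_j+\sum_{x_j\text{ divisorial}}w_j\,\nu(F_j).
\end{align*}
By Lemma \ref{lem:half}, $\sum_{x_j\text{ free}}w_j\leq nq/2$. The first inequality now follows from the induction hypothesis.

The sheaf of logarithmic vector fields on $B_i$ is locally free. So near $p$, the field $\tilde\delta$ is a logarithmic vector field divided by a monomial in the divisorial parameters, with exponents given by $\kappa$. When we lift to $B_{i+1}$, keeping $e$ fixed, we have
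\[
x_j\partial_{x_j}=x_j'\partial_{x_j'}\qquad\text{and}\qquad\partial_{x_j}=e^{-w_j}\partial_{x_j'} .
\]
A logarithmic vector field on $B_i$ thus acquires a pole along $F$ only through the free parameters, and by Lemma \ref{lem:half} this pole has order at most $q/2$. Hence
\[
\kappa(F)\leq\frac q2+\sum_{x_j\text{ divisorial}}w_j\,\kappa(F_j)\leq\frac12\,d(F).\qedhere
\]
\end{proof}

\subsection{Passing to the Quotient}

\begin{lemma}\label{lem:charts}
The variety $Y$ has abelian quotient singularities, and $\pi$ is locally monomial for $f$. If $F$ is a component of $\mathcal{E}_r$ with image $E\subset Y$, then $\nu_E/N_E=\nu(F)/\ord_F(f)$.
\end{lemma}

\begin{proof}
Write $B=B_r$ and $K=\bG_m^r$. Let $b\in B$ be a closed point with finite stabilizer $\Gamma$ and orbit $O\cong K/\Gamma$. We may replace $Y$ by affine neighborhoods of the image of $b$, and $B$ by their preimages.

Choose semi-invariant functions $z_1,\dots,z_n$ that generate the ideal of $O$ near $b$ and include an equation for each component of $H_r+\mathcal{E}_r$ through $b$. This is possible because these components are invariant and have normal crossings. Choose semi-invariant units $t_1,\dots,t_r$ that restrict to a basis of the characters of $O$. The equivariant map
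\[
(z,t):B\to\bA^n\times K/\Gamma
\]
is \'etale at $b$, and it maps $O$ isomorphically onto a closed orbit. By Luna's fundamental lemma \cite{Luna}, after shrinking $Y$ the induced map
\[
Y\to(\bA^n\times K/\Gamma)/K=\bA^n/\Gamma
\]
is \'etale. Its target is a simplicial affine toric variety. Let $\eta$ be the form in Definition \ref{def:monomial}.

The invariant Laurent monomials in $(z,t)$, together with the $t_j$, generate a subgroup of finite index in the group of all Laurent monomials. So $\dlog z\wedge\dlog t$ is a nonzero constant times $\eta\wedge\dlog t$, where each $\dlog$ denotes the wedge product over the relevant variables. The weights of $e_1,\dots,e_r$ form a basis of the characters of $K$. Hence each $t_j$ is a monomial in the $e_i$ times a rational function on $Y$. Since $\eta$ is a top form on $Y$, it follows that $\eta\wedge\dlog t$ is a nonzero constant times $\eta\wedge\dlog e$. Therefore, on $B$,
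\[
\pi^*\omega/\eta=(\text{unit})\cdot\prod_jz_j^{\nu_j},\qquad \pi^*f=(\text{unit})\cdot\prod_jz_j^{N_j}.
\]
Here $(N_j,\nu_j)=(\ord_F(f),\nu(F))$ if $z_j$ defines a component $F$ of $\mathcal{E}_r$, and $\nu_j=1$ otherwise.

The left sides are invariant, so the two units are semi-invariant. Their weights are trivial on $\Gamma$, because they do not vanish at $b$. Each of them is thus an invariant unit times a monomial in $t$. This shows that $\pi^*\omega/\eta$ and $\pi^*f$ are units on $Y$ times characters of the torus of $\bA^n/\Gamma$.

Finally, $\ord_F$ restricts to a positive multiple of $\ord_E$ on the function field of $Y$. Since $\eta$ has a simple pole along $E$, we have $\nu_E=\ord_E(\pi^*\omega/\eta)$. The last assertion follows.
\end{proof}

We now complete the proof of Theorem \ref{thm:resolution}(b).

\begin{proof}
Set $\mathfrak a=(f)+J_f^2$, and let $E$ be a component of $\divr(\pi^*f)$. We have $\lct(\mathfrak a)\leq\nu_E/\ord_E(\mathfrak a)$. So for the lower bound it is enough to show that $\ord_E(J_f)\geq N_E/2$, since this gives $\ord_E(\mathfrak a)=N_E$.

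Suppose that $E$ is the image of a component $F$ of $\mathcal{E}_r$. Then $\ord_F(f)\geq d(F)$, and Proposition \ref{prop:numerical} and Lemma \ref{lem:charts} give
\[
\frac{\nu_E}{N_E}=\frac{\nu(F)}{\ord_F(f)}\leq\frac n2 .
\]
A logarithmic vector field does not lower the order of a function along $F$. Hence for every local vector field $\delta$ on $X$,
\[
\ord_F(\delta f)\geq\ord_F(f)-\kappa(F)\geq\ord_F(f)-\tfrac12\,d(F)\geq\tfrac12\ord_F(f).
\]
Thus $\ord_E(J_f)\geq N_E/2$.

Otherwise $E$ is the strict transform of a component of $\divr(f)$ of some multiplicity $m$, and $\nu_E/N_E=1/m$. If $m\geq2$, then $1/m\leq n/2$ and $\ord_E(J_f)=m-1\geq m/2$, as required. If $m=1$, then $E$ is one of the excluded components, and it contributes the candidate pole $-1$.
\end{proof}

\end{document}
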